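\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcounter{step}
\newcommand{\step}[1]{\par\medskip\refstepcounter{step}\noindent(\thestep)\ \emph{#1}\par\medskip}
\def\dd{\hbox{-}}

\title{Hitting all longest paths and cycles in $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every connected $P_5$-free graph has a vertex that belongs to all its longest paths. This answers Gallai's question for $P_5$-free graphs, a case left open by Long, Milans and Munaro. The best earlier bound known to us, due to de Lima, Nikabadi and Rz\k{a}\.zewski, is that three vertices suffice to hit all longest paths.

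We also prove that every $2$-connected $P_5$-free graph has a vertex that belongs to all its longest cycles. This completes a classification: a connected graph $H$ can replace $P_5$ in this statement if and only if $H$ is a path on at most five vertices.

Both results come from one argument. It is based on the ``cradles'' that Hajebi, Li and Spirkl introduced in order to hit all maximum stable sets in $P_5$-free graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
Graphs in this paper are finite and simple. We write $P_t$ for the path with $t$ vertices, $G+H$ for a disjoint union, and $kH$ for the disjoint union of $k$ copies of $H$. A graph is \emph{$H$-free} if it has no induced copy of $H$.

Any two longest paths in a connected graph meet. In 1966, Gallai \cite{Gallai} asked whether all of them must share a vertex; such a vertex is now called a \emph{Gallai vertex}. Walther \cite{Walther} showed that the answer is no. A counterexample on twelve vertices is obtained from the Petersen graph by splitting one vertex into three leaves \cite{WV,Zamfirescu}. In a connected graph on $n$ vertices, all longest paths can be hit with $O(\sqrt n)$ vertices \cite{NSTW}, and to our knowledge no constant bound has been proved. See \cite{survey} for a survey.

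Much work has therefore gone into deciding which classes of connected graphs have Gallai vertices. Examples are split graphs \cite{KP}, $P_4$-free graphs \cite{JKLW} and $2P_2$-free graphs \cite{GS}. Long, Milans and Munaro began the systematic study of classes defined by one excluded induced subgraph. (A \emph{linear forest} is a disjoint union of paths.)

\begin{theorem}[Long, Milans and Munaro \cite{LMM}]\label{thm:LMM}
If every connected $H$-free graph has a Gallai vertex, then $H$ is a linear forest. The converse holds when $H$ has at most four vertices.
\end{theorem}

The smallest connected graph that this leaves undecided is $P_5$. The class of $P_5$-free graphs contains all three classes mentioned above.

\begin{question}[see \cite{LMM,LN}]\label{q:main}
Does every connected $P_5$-free graph have a Gallai vertex?
\end{question}

The answer was known to be yes if one also excludes the claw \cite{CL}, or one of the triangle, the paw and the diamond \cite{LN}. For the whole class, the strongest result we are aware of is the following.

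\begin{theorem}[de Lima, Nikabadi and Rz\k{a}\.zewski \cite{LNR}]\label{thm:LNR}
Every connected $P_5$-free graph has a set of at most three vertices that meets all longest paths.
\end{theorem}

Our main result answers Question~\ref{q:main}.

\begin{theorem}\label{thm:paths}
Every connected $P_5$-free graph has a vertex that belongs to all longest paths.
\end{theorem}

Gallai's question has a well-studied counterpart for longest cycles in $2$-connected graphs, to which the Petersen graph itself is a counterexample. We settle this version for $P_5$-free graphs too.

\begin{theorem}\label{thm:cycles}
Every $2$-connected $P_5$-free graph has a vertex that belongs to all longest cycles.
\end{theorem}

Simple examples show that no other connected graph, apart from shorter paths, can take the place of $P_5$ here. We thus obtain:

\begin{theorem}\label{thm:classify}
Let $H$ be a connected graph. Every $2$-connected $H$-free graph has a vertex that belongs to all longest cycles if and only if $H$ is a path on at most five vertices.
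\end{theorem}

\subsection{Longest cycles vs.\ maximum stable sets}
Our starting point is a different hitting problem. Hajebi, Li and Spirkl \cite{HLS} proved that the maximum stable sets of a $P_5$-free graph can be hit by a set whose size is bounded in terms of the clique number. Their main tool is a configuration called a \emph{cradle}. In the form we need, it consists of the neighbourhood $S$ of a connected set $K$, together with the set $Y$ of all vertices outside $K\cup S$. Since any two vertices of $S$ are linked through $K$, excluding $P_5$ forces non-adjacent vertices of $S$ to have nested neighbourhoods in every stable subset of $Y$. A vertex of $S$ with a largest such neighbourhood can then stand in for all its non-neighbours in $S$. This choice, which we borrow from the proof of \cite[Lemma 3.3]{HLS}, produces our common vertex.

A longest cycle $C$ that is not spanning supplies both a cradle and a stable set. Take $K$ to be a component of $G\setminus C$; as in the theorem of Chv\'atal and Erd\H{o}s \cite{CE}, the successors along $C$ of the vertices of $S$ are pairwise non-adjacent. We call $(C,K)$ a \emph{gap}. Let $s\in S$ be the vertex selected as above. If another longest cycle misses $s$, then $s$ lies in a new gap, and we want to show that the new gap is larger in some sense.

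For $2P_2$-free graphs, Golan and Shan \cite{GS} used vertex degrees for a comparison of this kind. In $P_5$-free graphs, we need to keep track of two quantities: the size of $S$, and the \emph{width} $\mu$ of the gap, which measures the longest detour through $K$ between consecutive vertices of $S$. Our argument allows either of them to drop. However, we show that one of the following always happens:
\begin{itemize}
\item the width increases, and $|S|$ drops by at most the new width; or
\item the old component $K$ lies entirely on the new cycle, and, up to the same loss, $|S|$ grows by at least $\binom{\mu+1}{2}$.
\end{itemize}
It follows that the right gap to start from is one that maximizes $|S|+\binom{\mu+1}{2}$. This trade-off is the main new ingredient of the proof.

We do not obtain a full classification for paths. By Theorems~\ref{thm:LMM} and~\ref{thm:paths} and the twelve-vertex example, exactly two connected graphs remain undecided.

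\begin{question}\label{q:paths}
Let $t\in\{6,7\}$. Does every connected $P_t$-free graph have a Gallai vertex?
\end{question}

For cycles, extending Theorem~\ref{thm:classify} to disconnected graphs comes down to the induced subgraphs of two graphs (see Theorem~\ref{thm:necessary}).

\begin{question}\label{q:cycles}
Let $H\in\{P_5+P_1,3P_2\}$. Does every $2$-connected $H$-free graph have a vertex that belongs to all longest cycles?
\end{question}

Section~\ref{sec:notation} fixes our notation. Section~\ref{sec:gaps} introduces gaps and selects the vertex $s$, and Section~\ref{sec:wide} gives lower bounds on the width of a gap. Theorems~\ref{thm:paths} and~\ref{thm:cycles} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:classify} in Section~\ref{sec:beyond}.

\section{Notation and terminology}\label{sec:notation}

Let $G$ be a graph. We identify a set of vertices with the subgraph it induces. Paths and cycles need not be induced unless we say so; if $Q$ is a path or a cycle, then $Q$ also denotes its vertex set and $|Q|$ is its number of vertices. We write $v_1\dd\cdots\dd v_k$ for the path with these vertices in this order.

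For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. For a single vertex we write $N(v)$ and $N[v]$. A vertex $v\notin A$ is \emph{complete} to $A$ if it is adjacent to every vertex of $A$, and \emph{mixed} on $A$ if it has both a neighbour and a non-neighbour in $A$.

Each cycle is given one of its two directions. For a vertex $u$ of a cycle $C$, let $u^{+i}$ be the vertex reached from $u$ after $i$ steps along $C$. We abbreviate $u^{+1}$ to $u^+$, and put $A^+=\{u^+:u\in A\}$ for $A\subseteq C$. When several cycles are present, this notation always refers to the one named $C$.

We use Menger's theorem, and the standard fact that two longest cycles in a $2$-connected graph meet. (Otherwise, two disjoint paths between them, together with the longer arc of each, would form a longer cycle.)

\section{Gaps and their cradles}\label{sec:gaps}

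Let $G$ be a $2$-connected graph. A \emph{gap} in $G$ is a pair $\gamma=(C,K)$, where $C$ is a longest cycle of $G$ and $K$ is a component of $G\setminus C$. The vertices of $N(K)$ are the \emph{attachments} of $\gamma$. They all lie on $C$, and there are at least two of them. For an attachment $u$, let $u^*$ be the next attachment along $C$, and let $\sigma(u)$ be the part of $C$ that lies strictly after $u$ and before $u^*$. We say that $u$ and $u^*$ are \emph{consecutive} attachments.

For distinct attachments $u,v$, let $\lambda(u,v)$ be the largest number of vertices in a path of $K$ from a neighbour of $u$ to a neighbour of $v$. A path with one vertex is allowed, and $\lambda(u,v)\geq1$ because $K$ is connected. The \emph{width} and the \emph{weight} of $\gamma$ are
\[
\mu(\gamma)=\max_{u\in N(K)}\lambda(u,u^*)
\qquad\text{and}\qquad
\Psi(\gamma)=|N(K)|+\binom{\mu(\gamma)+1}{2}.
\]
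Neither depends on the direction of $C$. Our first lemma records two standard exchanges.

\begin{lemma}\label{lem:exchange}
Let $(C,K)$ be a gap in a $2$-connected graph, and let $u,v$ be distinct attachments.
\begin{enumerate}[\rm(a)]
\item We have $|\sigma(u)|\geq\lambda(u,u^*)\geq1$. In particular, both neighbours of $u$ on $C$ lie outside $N[K]$.
\item Let $1\leq i\leq|\sigma(u)|+1$ and $1\leq j\leq|\sigma(v)|+1$. If $u^{+i}$ is adjacent to $v^{+j}$, then $i+j\geq\lambda(u,v)+2$. In particular, $N(K)^+$ is a stable set.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $\sigma(u)$ by a path in $K$ on $\lambda(u,u^*)$ vertices. The resulting cycle cannot be longer than $C$.

For (b), go from $u$ to $v$ through $\lambda(u,v)$ vertices of $K$, follow $C$ backwards to $u^{+i}$, cross to $v^{+j}$, and follow $C$ forwards to $u$. This cycle omits exactly $(i-1)+(j-1)$ vertices of $C$, and it cannot be longer than $C$.
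\end{proof}

In the next lemma, $(Y,S)$ is a cradle in the sense of \cite{HLS}. The lemma is essentially \cite[Lemma 3.1]{HLS}, and we repeat the short proof.

\begin{lemma}[Hajebi, Li and Spirkl \cite{HLS}]\label{lem:cradle}
Let $G$ be $P_5$-free, let $K\subseteq V(G)$ be non-empty and connected, and put $S=N(K)$ and $Y=G\setminus N[K]$.
\begin{enumerate}[\rm(a)]
\item There are no distinct vertices $z,z'\in S$ and $y,y'\in Y$ such that the only edges among them are $zy$ and $z'y'$.
\item Each vertex of $S$ is mixed on at most one component of $G\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a shortest path from $z$ to $z'$ with interior in $K$ would extend, by $y$ and $y'$, to an induced path on at least five vertices.

In (b), suppose that $z\in S$ is mixed on two components. Each of them contains an edge with exactly one end adjacent to $z$. These two edges together with $z$ induce a $P_5$.
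\end{proof}

Note that $K$ itself is one of the components of $G\setminus S$. We now select the vertex that will turn out to lie on all longest cycles. The set $X$ below is there only so that we can deal with paths later.

\begin{lemma}\label{lem:select}
Let $G$ be $2$-connected and $P_5$-free, and let $X$ be a set of vertices each of which is adjacent to all other vertices of $G$. Let $(C,K)$ be a gap, put $S=N(K)$, and let $u_0\in S\setminus X$. Then there is a vertex $s\in S\setminus X$, adjacent to $u_0^+$, such that the following hold for every $r\in S\setminus N[s]$.
\begin{enumerate}[\rm(a)]
\item The vertex $s$ is adjacent to $r^+$.
\item If $s$ is mixed on the component of $G\setminus S$ containing $r^+$, then both $r$ and $s$ are complete to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=G\setminus N[K]$. By Lemma~\ref{lem:exchange}, $S^+$ is a stable subset of $Y$. Among the vertices of $S\setminus X$ adjacent to $u_0^+$ (one of which is $u_0$), choose $s$ with as many neighbours in $S^+$ as possible and, subject to that, with as many neighbours in $Y$ as possible. Let $r\in S\setminus N[s]$. Since $r$ has a non-neighbour, $r\notin X$.

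Suppose that $s$ is not adjacent to $r^+$. By Lemma~\ref{lem:cradle}(a), every neighbour of $s$ in $S^+$ is adjacent to $r$. Hence $r$ is adjacent to $u_0^+$ and has more neighbours in $S^+$ than $s$ does, contrary to the choice of $s$. This gives (a).

Now let $D$ be the component of $G\setminus S$ containing $r^+$, so that $D\subseteq Y$, and assume that $s$ is mixed on $D$. Let $w\in D$ be a non-neighbour of $s$. Suppose that $r$ is complete to $D$. A vertex $y\in Y$ adjacent to $s$ and not to $r$ would lie outside $D$, and then $r,s,w,y$ would contradict Lemma~\ref{lem:cradle}(a). So $N(s)\cap Y$ is a subset of $N(r)\cap Y$, and it is a proper subset because of $w$. This again contradicts the choice of $s$.

Thus both $r$ and $s$ are mixed on $D$. Each of them has a neighbour in $K$, so by Lemma~\ref{lem:cradle}(b) each is complete to $K$. This gives (b).
\end{proof}

\section{Wide gaps}\label{sec:wide}

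To bound the width of a gap from below, we must reach a given structure in $K$ from two \emph{consecutive} attachments. The following lemma does this. No induced subgraph needs to be excluded in this section.

\begin{lemma}\label{lem:link}
Let $(C,K)$ be a gap in a $2$-connected graph $G$. Let $M_1,\ldots,M_m$, where $m\geq2$, be pairwise disjoint non-empty subsets of $K$ with union $M$. Assume that for every $i$, there is a path in $G\setminus M_i$ from $C$ to $M\setminus M_i$. Then there are consecutive attachments $t_1,t_2$, distinct indices $i_1,i_2$, and disjoint paths $Q_1,Q_2$ in $K$, such that for $a\in\{1,2\}$ the path $Q_a$ runs from a neighbour of $t_a$ to a vertex of $M_{i_a}$ and has no other vertex in $M$.
\end{lemma}

\begin{proof}
Identify each $M_i$ to a single vertex. In the resulting graph, no one vertex meets all paths from $C$ to the set of $m$ new vertices. This holds for a new vertex by assumption, and for any other vertex because $G$ is $2$-connected. By Menger's theorem, after renumbering, $G$ has disjoint paths $R_1,R_2$ such that $R_a$ runs from a vertex $v_a\in C$ to $M_a$ and has no interior vertex in $C\cup M$. Then $R_a\setminus\{v_a\}\subseteq K$, and $v_1,v_2$ are attachments.

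Put $K_a=M_a\cup(R_a\setminus\{v_a\})$ for $a\in\{1,2\}$, and $K_i=M_i$ for $i\geq3$. These sets are pairwise disjoint, and every vertex of $K_i$ is joined to $M_i$ by a path within $K_i$. Since $K$ is connected, we can add the remaining vertices of $K$ one at a time, each to a set in which it has a neighbour. This preserves both properties, and it ends with a partition $K_1,\ldots,K_m$ of $K$ such that $K_i\cap M=M_i$ for all $i$.

Label each attachment with an index $i$ such that it has a neighbour in $K_i$, using the labels $1$ and $2$ for $v_1$ and $v_2$. Some two consecutive attachments $t_1,t_2$ have different labels $i_1,i_2$. Let $Q_a$ be a shortest path in $K_{i_a}$ from a neighbour of $t_a$ to $M_{i_a}$. These paths are as required.
\end{proof}

We need three consequences.

\begin{lemma}\label{lem:wide}
Let $\gamma=(C,K)$ be a gap in a $2$-connected graph $G$.
\begin{enumerate}[\rm(a)]
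\item Let $M_1,\ldots,M_m$ satisfy the assumptions of Lemma~\ref{lem:link}. If each $M_i$ is a clique and there is an edge between every two of them, then $\mu(\gamma)\geq m$.
\item If $|K|\geq2$, then $\mu(\gamma)\geq2$.
\item Let $F$ be a path in $K$, and let $s\in K\setminus F$ be complete to $F$. If some path from an end of $F$ to $C$ has no other vertex in $F\cup\{s\}$, then $\mu(\gamma)\geq|F|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:link}. List the cliques so that $M_{i_1}$ comes first and $M_{i_2}$ comes last, and pick an edge between each clique and the next. These edges, with at most one edge inside each clique, form a path in $M$ that joins the ends of $Q_1$ and $Q_2$ in $M$ and meets every $M_i$. Adding $Q_1$ and $Q_2$ shows that $\lambda(t_1,t_2)\geq m$.

For (b), let $xy$ be an edge of $K$ and apply (a) to $\{x\}$ and $\{y\}$. The assumption of Lemma~\ref{lem:link} holds because $G$ is $2$-connected.

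For (c), write $F=p_1\dd\cdots\dd p_f$, where $p_1$ is the end in question. Put $M_1=\{p_1\}$ and $M_2=\{s,p_2,\ldots,p_f\}$. The assumption of Lemma~\ref{lem:link} holds for $i=1$ by $2$-connectivity, and for $i=2$ by hypothesis. It therefore suffices to join $p_1$ to an arbitrary vertex of $M_2$ by a path with vertex set $F\cup\{s\}$. For $s$, take $p_1\dd\cdots\dd p_f\dd s$. For $p_a$ with $a\geq2$, take $p_1\dd\cdots\dd p_{a-1}\dd s\dd p_f\dd\cdots\dd p_a$.
\end{proof}

\section{Heaviest gaps and proofs of Theorems~\ref{thm:paths} and~\ref{thm:cycles}}\label{sec:main}

Both theorems follow from the next statement.

\begin{theorem}\label{thm:main}
Let $G$ be a $2$-connected $P_5$-free graph. Let $X$ be either empty or a set consisting of one vertex that is adjacent to all other vertices of $G$. Then some vertex of $G\setminus X$ belongs to all longest cycles of $G$.
\end{theorem}

\begin{proof}
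There is nothing to prove if $G$ has a Hamilton cycle, so we may assume that $G$ has a gap. Choose a gap $\gamma=(C,K)$ with $\Psi(\gamma)$ maximum and, subject to that, with $\mu(\gamma)$ maximum. Put
\[
S=N(K),\qquad Y=G\setminus N[K],\qquad \mu=\mu(\gamma).
\]
Let $u_0\in S$ satisfy $\lambda(u_0,u_0^*)=\mu$. Since $|X|\leq1$, we may assume, reversing $C$ if necessary, that $u_0\notin X$. Let $s\in S\setminus X$ be given by Lemma~\ref{lem:select}. We will show that $s$ belongs to all longest cycles.

Suppose that a longest cycle $C'$ misses $s$. Let $K'$ be the component of $G\setminus C'$ containing $s$, and let $\gamma'=(C',K')$. Put
\[
S'=N(K'),\qquad \mu'=\mu(\gamma'),\qquad T=S\setminus N[K'].
\]
The symbols $\lambda$, $\sigma$ and $u^*$ continue to refer to $\gamma$.

Since $s\in K'$, we have $T\subseteq S\setminus N[s]$. A neighbour of $s$ lies in $N[K']$, whereas no vertex of $K'$ has a neighbour in $T$. Together with Lemma~\ref{lem:select}(a), this gives:

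\step{\label{st:attach}Every neighbour of $s$ that has a neighbour in $T$ belongs to $S'$. In particular, $T^+\subseteq S'$.}

Let $Z$ be the set of those vertices of $C'$ that lie in a component of $G\setminus S$ to which $s$ is complete.

\step{\label{st:count}If $Z\neq\emptyset$, then $|Z|<|T|$.}

Let $z\in Z$, and let $D$ be the component of $G\setminus S$ containing $z$. As $z$ is a neighbour of $s$ on $C'$, it belongs to $S'$. By Lemma~\ref{lem:exchange}(a) applied to $\gamma'$, both neighbours of $z$ on $C'$ lie outside $N[K']$. They are therefore non-adjacent to $s$, and so not in $D$. Being adjacent to $z$, they belong to $S$, and hence to $T$.

Distinct vertices of $Z$ have distinct successors on $C'$, so $|Z|\leq|T|$. Suppose that equality holds. Then every vertex of $T$ lies on $C'$ and has both its neighbours on $C'$ in $Z$. Hence $C'=Z\cup T$ and $|C'|=2|T|$. On the other hand, Lemma~\ref{lem:exchange}(a) gives $|C|\geq2|S|$, and $|S|>|T|$ because $s\notin T$. This contradicts $|C|=|C'|$, and \eqref{st:count} follows.

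\medskip

For $u\in S$, let $B_u=\{u\}\cup\sigma(u)$. These sets are paths, and they partition $C$. We compare $|S'|$ with $|S|$ by looking for a vertex of $S'$ in each of them. Let
\[
U=\{u\in S:B_u\cap S'=\emptyset\}.
\]

\step{\label{st:loss}We have $|U|\leq\mu'$. Moreover, if $U\neq\emptyset$, then $\mu'\geq2$.}

Let $u\in U$. By Lemma~\ref{lem:select}(a), one of $u,u^+$ belongs to $N[s]\subseteq N[K']$. Since $B_u$ is connected and avoids $N(K')$, it follows that $B_u\subseteq K'$. In particular $u,u^+\in K'$, and so $\mu'\geq2$ by Lemma~\ref{lem:wide}(b).

For the first assertion, we may assume that $U\setminus\{s\}\neq\emptyset$. Consider the set $\{s\}$ together with the sets $\{u,u^+\}$ for $u\in U\setminus\{s\}$. These are pairwise disjoint cliques in $K'$, and there are at least $\max\{2,|U|\}$ of them. There is an edge between $\{s\}$ and $\{u,u^+\}$ by Lemma~\ref{lem:select}(a). There is an edge between $\{u,u^+\}$ and $\{v,v^+\}$, for distinct $u$ and $v$, by Lemma~\ref{lem:cradle}(a).

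Finally, deleting any one of these cliques from $C$ leaves a path. This path contains all the other cliques. It also contains a vertex of $C'$, because $C$ meets $C'$ and the deleted clique does not. So Lemma~\ref{lem:wide}(a) applies to $\gamma'$, and it yields \eqref{st:loss}.

\step{\label{st:Tnonempty}The set $T$ is non-empty.}

Suppose that $T=\emptyset$. Then $Z=\emptyset$ by \eqref{st:count}, so every component of $G\setminus S$ to which $s$ is complete is contained in $K'$. Let $D_0$ be the component of $G\setminus S$ containing $\sigma(u_0)$. The vertex $s$ has a neighbour in $K$, and it has the neighbour $u_0^+$ in $D_0$. By Lemma~\ref{lem:cradle}(b), it is complete to $K$ or to $D_0$. Observe also that $C\setminus\{s\}$ is a path containing a vertex of $C'$.

If $s$ is complete to $K$, let $F$ be a path in $K$ on $\mu$ vertices from a neighbour of $u_0$ to a neighbour of $u_0^*$. At least one of $u_0,u_0^*$ differs from $s$. From the corresponding end of $F$, we can step to that vertex and follow $C\setminus\{s\}$ to $C'$.

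Otherwise $s$ is complete to $D_0$, and we let $F=\sigma(u_0)$. Then $|F|\geq\mu$ by Lemma~\ref{lem:exchange}(a). Here $F$ is a subpath of $C\setminus\{s\}$ that avoids $C'$, so we can follow $C\setminus\{s\}$ from one of the ends of $F$, away from $F$, to $C'$.

In both cases $F\subseteq K'$, and Lemma~\ref{lem:wide}(c) applied to $\gamma'$ gives $\mu'\geq\mu+1$. By \eqref{st:loss}, we have $|S'|\geq|S|-|U|\geq|S|-\mu'$. Therefore
\[
\Psi(\gamma')\geq|S|-\mu'+\binom{\mu'+1}{2}=|S|+\binom{\mu'}{2}\geq|S|+\binom{\mu+1}{2}=\Psi(\gamma).
\]
Since $\mu'>\mu$, this contradicts the choice of $\gamma$, and \eqref{st:Tnonempty} follows.

\medskip

Let $T_0$ be the set of all $r\in T$ such that $s$ is complete to the component of $G\setminus S$ containing $r^+$, and let $T_1=T\setminus T_0$. By \eqref{st:attach}, we have $T_0^+\subseteq Z$. If $T_0=T$, then $|Z|\geq|T|>0$, contrary to \eqref{st:count}. Hence $T_1\neq\emptyset$.

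For each $r\in T_1$, the vertex $s$ is adjacent to $r^+$, and so it is mixed on the component of $G\setminus S$ containing $r^+$. By Lemma~\ref{lem:cradle}(b), this component is the same for all $r\in T_1$; call it $D$. Then $D\subseteq Y$, and $\sigma(r)\subseteq D$ for every $r\in T_1$.

\step{\label{st:T1}Every vertex of $T_1\cup\{s\}$ is complete to $K$. Moreover, $K\subseteq S'$ and $|T_1|\geq\mu+1$.}

The first assertion is Lemma~\ref{lem:select}(b). Since $T_1\neq\emptyset$, it follows from \eqref{st:attach} that $K\subseteq S'$, and hence that $K\subseteq Z$. The sets $K$ and $T_0^+$ are disjoint, so \eqref{st:count} gives $|K|+|T_0|<|T|$. Thus $|T_1|>|K|\geq\mu$, which establishes \eqref{st:T1}.

\medskip

Recall that $K$ contains a path on $\mu$ vertices. Consequently, $\lambda(u,v)\geq\mu$ whenever $u,v\in S$ are distinct and both complete to $K$. In particular, this holds for distinct $u,v\in T_1$.

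\step{\label{st:long}For every $r\in T_1$, we have $|\sigma(r)|\geq\mu$.}

The attachment $r^*$ has a neighbour in $K$ and a neighbour in $\sigma(r)\subseteq D$. By Lemma~\ref{lem:cradle}(b), it is complete to $K$ or to $D$. In the first case, Lemma~\ref{lem:exchange}(a) gives $|\sigma(r)|\geq\lambda(r,r^*)\geq\mu$. In the second case, choose $q\in T_1\setminus\{r\}$, which is possible by \eqref{st:T1}. Then $r^*$ is adjacent to $q^+\in D$. Lemma~\ref{lem:exchange}(b), with $i=|\sigma(r)|+1$ and $j=1$, gives $|\sigma(r)|\geq\lambda(r,q)\geq\mu$. So \eqref{st:long} holds.

\medskip

For $r\in T_1$, let $n(r)$ be the largest $n\leq\mu$ such that each of $r^{+1},\ldots,r^{+n}$ is adjacent to $s$ and has a neighbour in $T_1$. We have $n(r)\geq1$. By \eqref{st:attach} and \eqref{st:long}, these $n(r)$ vertices belong to $B_r\cap S'$.

Let $L_1$ be the set of all $r\in T_1$ such that $n(r)<\mu$ and $r^{+(n(r)+1)}$ is not adjacent to $s$. Let $L_2=T_1\setminus L_1$. Thus, if $r\in L_2$ and $n(r)<\mu$, then $r^{+(n(r)+1)}$ has no neighbour in $T_1$.

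\step{\label{st:pairs}If $q,r$ are distinct and belong to the same one of $L_1,L_2$, then $n(q)+n(r)\geq\mu+1$.}

Suppose that $n(q)+n(r)\leq\mu$. Then $n(q),n(r)<\mu$. By \eqref{st:long}, the vertices
\[
y=q^{+n(q)},\qquad x=q^{+(n(q)+1)},\qquad y'=r^{+n(r)},\qquad x'=r^{+(n(r)+1)}
\]
are distinct and lie in $\sigma(q)\cup\sigma(r)\subseteq Y$. Since $\lambda(q,r)\geq\mu$, Lemma~\ref{lem:exchange}(b) shows that none of $yy'$, $yx'$, $xy'$ is an edge.

Let $A=\{s\}$ if $q,r\in L_1$, and let $A=T_1$ if $q,r\in L_2$. In both cases, $y$ has a neighbour $z\in A$, and $y'$ has a neighbour $z'\in A$, while neither $x$ nor $x'$ has a neighbour in $A$. Let $h\in K$. By \eqref{st:T1}, $h$ is adjacent to $z$.

If $x$ is adjacent to $x'$, then $h\dd z\dd y\dd x\dd x'$ is an induced $P_5$. So $x$ and $x'$ are non-adjacent. If some vertex $a\in A$ is adjacent to both $y$ and $y'$, then $x\dd y\dd a\dd y'\dd x'$ is an induced $P_5$. So $z\neq z'$, and neither $zy'$ nor $z'y$ is an edge. By Lemma~\ref{lem:cradle}(a), $z$ is adjacent to $z'$. But then $x\dd y\dd z\dd z'\dd y'$ is an induced $P_5$. This contradiction establishes \eqref{st:pairs}.

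\step{\label{st:gain}We have $\sum_{r\in T_1}(n(r)-1)\geq\binom{\mu}{2}$.}

We may assume that $\mu\geq2$, so that $|T_1|\geq3$ by \eqref{st:T1}. Let $L\in\{L_1,L_2\}$ have at least two members. Averaging \eqref{st:pairs} over all pairs in $L$ gives
\[
\sum_{r\in L}(n(r)-1)\geq|L|\cdot\frac{\mu-1}{2}.
\]
Those of $L_1,L_2$ that have at least two members together contain at least $|T_1|-1\geq\mu$ vertices. All terms of the sum in \eqref{st:gain} are non-negative, so \eqref{st:gain} follows.

\medskip

It remains to count the vertices of $S'$. By \eqref{st:T1}, $S'$ contains $K$, which has at least $\mu$ vertices and is disjoint from $C$. In addition, $S'$ has at least one vertex in $B_u$ for each $u\in S\setminus U$, and at least $n(r)$ vertices in $B_r$ for each $r\in T_1\subseteq S\setminus U$. Using \eqref{st:gain}, we obtain
\[
|S'|\geq\mu+|S|-|U|+\binom{\mu}{2}=\Psi(\gamma)-|U|.
\]
By \eqref{st:loss}, either $U=\emptyset$, or $\mu'\geq2$ and $|U|\leq\mu'$. In both cases $|U|<\binom{\mu'+1}{2}$. Hence
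\[
\Psi(\gamma')=|S'|+\binom{\mu'+1}{2}>\Psi(\gamma),
\]
contrary to the choice of $\gamma$. Thus no longest cycle misses $s$, and Theorem~\ref{thm:main} is proved.
\end{proof}

Theorem~\ref{thm:cycles} is the case $X=\emptyset$. For paths, we use the familiar device of adding a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $G$ be connected and $P_5$-free. We may assume that $G$ has at least two vertices. Obtain $G'$ from $G$ by adding a vertex $x$ complete to $V(G)$. Then $G'$ is $2$-connected. It is also $P_5$-free, since no vertex of $P_5$ is adjacent to the other four. By Theorem~\ref{thm:main} with $X=\{x\}$, some vertex $s\in V(G)$ belongs to all longest cycles of $G'$.

Let $P$ be a longest path of $G$. Deleting a suitable vertex from any cycle of $G'$ leaves a path of $G$, so every cycle of $G'$ has at most $|P|+1$ vertices. Hence $P$ together with $x$ forms a longest cycle of $G'$, and so $s\in P$.
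\end{proof}

\section{Beyond $P_5$}\label{sec:beyond}

The examples in this section are standard variations on the Petersen graph $\Pi$. We take the vertices of $\Pi$ to be the $2$-element subsets of $\{1,\ldots,5\}$, two of them being adjacent when they are disjoint. It is well known that $\Pi$ has no Hamilton cycle, while $\Pi\setminus\{v\}$ has one for every vertex $v$. So the longest cycles of $\Pi$ have nine vertices, and each vertex is missed by one of them.

\begin{theorem}\label{thm:necessary}
Let $H$ be a graph such that every $2$-connected $H$-free graph has a vertex that belongs to all longest cycles. Then $H$ is an induced subgraph of $P_5+P_1$ or of $3P_2$.
\end{theorem}

\begin{proof}
Subdivide each edge of $\Pi$ exactly $|V(H)|$ times. The resulting graph is $2$-connected, and its longest cycles are the subdivisions of the $9$-cycles of $\Pi$, so no vertex belongs to all of them. This graph therefore contains an induced copy of $H$. Its girth exceeds $|V(H)|$, so $H$ is a forest.

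Next, replace each vertex of $\Pi$ by a triangle, attaching its three edges to different vertices of the triangle. This gives a $2$-connected claw-free graph. Any cycle other than the ten triangles passes through each triangle at most once, and so corresponds to a cycle of $\Pi$. The longest cycles thus have $27$ vertices, and each triangle is avoided by one of them. Hence this graph also contains an induced copy of $H$. So $H$ is claw-free, and therefore a linear forest.

Finally, $H$ is an induced subgraph of $\Pi$ itself. We check that $\Pi$ is $P_6$-free. Up to symmetry, every induced path on at least five vertices begins with
\[
\{1,2\}\dd\{3,4\}\dd\{1,5\}\dd\{2,3\}\dd\{1,4\}.
\]
The other two neighbours of $\{1,4\}$ are $\{2,5\}$ and $\{3,5\}$. They are adjacent to $\{3,4\}$ and $\{1,2\}$ respectively, so this path cannot be extended.

Consequently, if $H$ is connected, then it is an induced subgraph of $P_5$. The non-neighbours of a vertex of $\Pi$ induce a $6$-cycle, so if $H$ has an isolated vertex, then it is an induced subgraph of $P_5+P_1$. The common non-neighbours of two adjacent vertices of $\Pi$ induce $2P_2$, so if $H$ is disconnected and has no isolated vertex, then it is $2P_2$ or $3P_2$.
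\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
If $H$ is a path on at most five vertices, then every $H$-free graph is $P_5$-free, and Theorem~\ref{thm:cycles} applies. The converse follows from Theorem~\ref{thm:necessary}, because every connected induced subgraph of $P_5+P_1$ or $3P_2$ is a path on at most five vertices.
\end{proof}

We close by explaining the range of $t$ in Question~\ref{q:paths}. In the twelve-vertex graph from the introduction, deleting the leaves from an induced path removes at most two vertices and leaves an induced path of $\Pi$. That graph is therefore $P_8$-free, and it has no Gallai vertex.

\begin{thebibliography}{99}

\bibitem{CL} M.~R. Cerioli and P.~T. Lima, \emph{Intersection of longest paths in graph classes}, Discrete Appl. Math. \textbf{281} (2020), 96--105.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, \emph{A note on Hamiltonian circuits}, Discrete Math. \textbf{2} (1972), 111--113.

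\bibitem{Gallai} T. Gallai, \emph{Problem 4}, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, p.~362.

\bibitem{GS} G. Golan and S. Shan, \emph{Nonempty intersection of longest paths in $2K_2$-free graphs}, Electron. J. Combin. \textbf{25}(2) (2018), Paper 2.37.

\bibitem{HLS} S. Hajebi, Y. Li and S. Spirkl, \emph{Hitting all maximum stable sets in $P_5$-free graphs}, J. Combin. Theory Ser. B \textbf{165} (2024), 142--163.

\bibitem{JKLW} A.~S. Jobson, A.~E. K\'ezdy, J. Lehel and S.~C. White, \emph{Detour trees}, Discrete Appl. Math. \textbf{206} (2016), 73--80.

\bibitem{KP} S. Klav\v{z}ar and M. Petkov\v{s}ek, \emph{Graphs with nonempty intersection of longest paths}, Ars Combin. \textbf{29} (1990), 43--52.

\bibitem{LN} P.~T. Lima and A. Nikabadi, \emph{Longest path transversals in claw-free and $P_5$-free graphs}, in: Algorithms and Complexity (CIAC 2025), Springer, 2025.

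\bibitem{LNR} P.~T. de Lima, A. Nikabadi and P. Rz\k{a}\.zewski, \emph{Hitting all longest paths in $H$-free graphs and $H$-graphs}, preprint, 2025.

\bibitem{LMM} J.~A. Long Jr., K.~G. Milans and A. Munaro, \emph{Non-empty intersection of longest paths in $H$-free graphs}, Electron. J. Combin. \textbf{30}(1) (2023), Paper 1.32.

\bibitem{NSTW} S. Norin, R. Steiner, S. Thomass\'e and P. Wollan, \emph{Small hitting sets for longest paths and cycles}, preprint, 2025.

\bibitem{survey} A. Shabbir, C.~T. Zamfirescu and T.~I. Zamfirescu, \emph{Intersecting longest paths and longest cycles: a survey}, Electron. J. Graph Theory Appl. \textbf{1} (2013), 56--76.

\bibitem{Walther} H. Walther, \emph{\"Uber die Nichtexistenz eines Knotenpunktes, durch den alle l\"angsten Wege eines Graphen gehen}, J. Combin. Theory \textbf{6} (1969), 1--6.

\bibitem{WV} H. Walther and H.-J. Voss, \emph{\"Uber Kreise in Graphen}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1974.

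\bibitem{Zamfirescu} T. Zamfirescu, \emph{On longest paths and circuits in graphs}, Math. Scand. \textbf{38} (1976), 211--239.

\end{thebibliography}

\end{document}
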